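# Knotted Arnold Surfaces of Real Pseudoholomorphic Curves and Exotic Quotients of Double Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. Rokhlin conjectured that the Arnold surfaces of real plane curves are unknotted in $S^4=\mathbb{CP}^2/\mathrm{conj}$. We show that this fails for real pseudoholomorphic curves. In fact, every closed surface in $S^4$ with a single local maximum becomes the Arnold surface of such a curve after standard projective planes, all of one sign, are added to it. The curve may have any sufficiently large even degree.

Consequently, in all large even degrees there are Arnold surfaces which are topologically unknotted but smoothly knotted. The quotients of the corresponding double planes by complex conjugation are simply connected and not completely decomposable. For algebraic curves the conjecture remains open.

## §1. Introduction

A *real pseudoholomorphic curve* is a closed surface $A\subset\mathbb{CP}^2$ which is invariant under the complex conjugation $\mathrm{conj}$ and is $J$-holomorphic for some almost complex structure $J$. Here $J$ must be tamed by the Fubini–Study form and reversed by $\mathrm{conj}$. Real algebraic curves are the basic examples. If $A$ is nonsingular and of even degree, its real part cuts $\mathbb{RP}^2$ into two halves. Adding one of them to $A/\mathrm{conj}$ gives a closed surface in $\mathbb{CP}^2/\mathrm{conj}\cong S^4$, called an *Arnold surface* [A].

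Rokhlin conjectured that Arnold surfaces of algebraic curves with real points are standard, that is, are connected sums of unknotted spheres, tori and projective planes. The double covering of $S^4$ branched along an Arnold surface is the quotient $Y$ of a double plane by complex conjugation. The conjecture therefore implies that $Y$ is *completely decomposable*: a connected sum of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}}^2$ and $S^2\times S^2$.

Finashin [F] proved the conjecture for perturbations of generic unions of lines, for curves of degree at most 4 and, with four exceptions, for sextics. Complete decomposability of $Y$ had been shown earlier by Donaldson for K3 surfaces and by Akbulut for double planes branched along maximal nests (see [F]). Finashin and Shustin [FS] found simply connected spin quotients of nonzero signature. These are not completely decomposable, but they do not come from double planes. The exotic surfaces of Finashin, Kreck and Viro [FKV] arise as real parts of elliptic surfaces. To our knowledge, no knotted Arnold surface of a plane curve with real points was known, whether algebraic or pseudoholomorphic.

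Since Orevkov's work [O1], pseudoholomorphic curves have been the usual setting for the topological theory of real plane curves. They satisfy the classical restrictions of that theory, although they are known not to share all properties of algebraic curves [O2]. Rokhlin's question makes sense for them without change.

We answer it negatively, by proving a realization theorem. Up to summands $\mathbb{RP}^2$ of one sign, every surface with one local maximum is an Arnold surface. The sign is essential. For the reversed orientation of $Y$ these summands are blow-ups, and blow-ups preserve exotic smooth structures. We do not settle the conjecture for algebraic curves. Our examples show that a proof of it would have to use a property which pseudoholomorphic curves lack.

The results are stated in §2. In §3 we encode surfaces by words in a braid group. In §4 we introduce moves which change the word and at most add projective planes to the surface. In §5 we use them to bring any word to a special form, and in §6 we build a curve from a word of this form. The exotic examples are given in §7.

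Several ingredients are borrowed. The passage from quasipositive braids to curves is due to Rudolph [R] and Orevkov [O1]. Plat and bridge presentations of surfaces were developed by Yasuda [Y] and by Meier and Zupan [MZ]. Lemma 3.2 is a counterpart, for surfaces, of blowing up a corner of a toric 4-manifold. The surfaces in §7 come from tangle surgery as in [FKV]. Their critical points are cancelled against vanishing cycles, as is done for handles of elliptic surfaces in [Ak] and [MY].

## §2. The realization theorem

The sign $\cong$ means an orientation preserving diffeomorphism. For surfaces in $S^4$ it means one of pairs. We write $\Sigma(F)$ for the double covering of $S^4$ branched along $F$. As in [F], $\mathbb{RP}^2\subset S^4$ is the standard projective plane with normal number $-2$, so that $\Sigma(\mathbb{RP}^2)\cong\mathbb{CP}^2$.

Let $A$ be a nonsingular real pseudoholomorphic curve of degree $2K$ whose real part consists of $l$ empty ovals. Let $W^+$ be the union of the discs they bound, and put
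$$\mathfrak A=(A/\mathrm{conj})\cup W^+,\qquad Y=\Sigma(\mathfrak A).$$
Then $Y$ is the quotient of the double plane branched along $A$ by one of the two lifts of $\mathrm{conj}$ [F, §2].

As for algebraic curves, $\mathfrak A$ has Euler characteristic $3K-2K^2+l$ and normal number $2K^2-2l$. The signature of $Y$ is minus half of the normal number. So, if $Y$ is simply connected,
$$b_2^+(Y)=\binom{K-1}{2},\qquad b_2^-(Y)=\tfrac32K(K-1)+1-l. \tag{1}$$

We say that a closed surface in $S^4$ *has one maximum* if, after an isotopy, the height function of $S^4$ restricts to a Morse function on it with a single local maximum. Such a surface is connected, and the group of its complement is generated by a meridian. Its double branched covering is therefore simply connected.

**2.1. Theorem.** *Let $F\subset S^4$ be a closed surface with one maximum. For every sufficiently large $K$ there is a nonsingular real pseudoholomorphic curve of degree $2K$ whose real part consists of $l$ empty ovals and for which*
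$$\mathfrak A\cong F\,\#\,n\,\mathbb{RP}^2 .$$
*Here $n=\binom{K-1}{2}-b_2^+(\Sigma(F))$ and $l=\frac32K(K-1)+1-b_2^-(\Sigma(F))$.*

**2.2. Theorem.** *Given $N$, for every sufficiently large $K$ there are $N$ nonsingular real pseudoholomorphic curves of degree $2K$, each with real part consisting of $\frac32K(K-1)$ empty ovals, such that:*

1. *their Arnold surfaces $\mathfrak A$ are topologically unknotted, but none is smoothly standard;*
2. *the quotients $Y$ are simply connected, and none is completely decomposable;*
3. *the quotients $Y$ are pairwise non-diffeomorphic, and hence so are the Arnold surfaces.*

Theorem 2.1 is proved in §§3–6 and Theorem 2.2 in §7.

## §3. Surfaces defined by words

Fix $k\ge3$ and take in $\mathbb C$ the radial segments
$$w_j=\{re^{2\pi\sqrt{-1}\,j/k}:1\le r\le2\},\qquad j\in\mathbb Z/k .$$
We call them *wickets*, and their endpoints the inner and outer *feet*. We regard braids on the $2k$ feet as compactly supported mapping classes of the plane. In a product, the rightmost factor acts first. For an arc $a$ joining two feet, $t_a$ denotes the counterclockwise half twist about $a$, which gives a right-handed crossing.

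Let $c_i$ be the chord joining the inner feet of $w_i$ and $w_{i+1}$. Put
$$\tau_i=t_{w_i},\qquad t_i=t_{c_i},\qquad s_i=t_i\tau_i\tau_{i+1}t_i,\qquad z=(\tau_1t_1)^3,\qquad C=t_1t_2\cdots t_{k-1}.$$
The elements $\tau_i,t_i,\tau_{i+1}$ satisfy the relations of the standard generators of the braid group $B_4$. The braid $s_i$ exchanges $w_i$ and $w_{i+1}$, and conjugation by it exchanges $\tau_i$ and $\tau_{i+1}$. The braid $C$ rotates the inner feet through $2\pi/k$, so
$$C=t_it_{i+1}\cdots t_{i+k-2}\quad\text{for every } i. \tag{2}$$

Pushing the wickets into a half-space gives a trivial tangle. Closing a braid $g$ at both ends with this tangle gives its *plat closure* $\hat g\subset S^3$. The *Hilden group* $H$ consists of the braids which extend over the half-space preserving the tangle. Multiplication by $H$ on either side does not change the plat closure.

Let $G\subset H$ be the subgroup preserving the union of the wickets. The $\tau_i$ generate a normal subgroup $T\cong\mathbb Z^k$ of $G$, and $G/T\cong B_k$. The monoid $T^+$ generated by the $\tau_i$ is invariant under conjugation by $G$.

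A *trivial disc system* is a family of disjoint discs in $D^4$ which can be pushed simultaneously into the boundary. We use three known facts.

* **(A)** A trivial disc system is determined by its boundary, up to isotopy rel boundary [MZ, §2.2].
* **(B)** A bridge splitting of an unlink is determined by the numbers of bridges on its components ([Ot]; [MZ, §2.1]). Thus, if $\hat g$ is an unlink, then $g\in HcH$, where $c$ is obtained from $t_1\cdots t_{k-1}$ by omitting some factors. If $\hat g$ and $\hat g'$ are both unknots, then $g\in Hg'H$.
* **(C)** $H$ is generated by $G$ and $z$. Indeed, for collinear wickets it is generated by $\sigma_1$, $\sigma_2\sigma_1^2\sigma_2$ and the braids $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$ ([H]; see also [BH]), and $z=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2$.

A *word* $V$ is a finite sequence of letters. Each letter is either an element of $H$ or a *band* $[t_a^{\pm1}]$. The word is *positive* if all its bands have exponent $+1$. Its *value* $|V|$ is the product of all the letters, with the brackets ignored. Its *content* $\eta(V)\in H$ is the product of the letters which are not bands. We abbreviate $[t_1]\cdots[t_{k-1}]$ to $[C]$, and use the same convention for other products of the $t_i$.

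Draw the plat closure of $\eta(V)$ letter by letter. It is an unlink with $k$ components. At the level of each letter $[t_a^{\pm1}]$, attach along $a$ the half-twisted band whose surgery inserts the crossing $t_a^{\pm1}$. A trivial disc system bounded by the unlink, together with these bands, forms a ribbon surface $S(V)\subset D^4$. Its boundary is the plat closure of $|V|$. If $|V|\in H$, this boundary is an unlink. Capping it with a trivial disc system gives a closed surface $F(V)\subset S^4$.

Call $V$ *trivial* if $S(V)$ is a trivial disc system.

Suppose that all letters of $V$ standing between bands lie in $G$, and that the arcs of the bands meet the wickets only at their own endpoints. Then the $k$ discs swept out by the wickets form, together with the bands, a surface embedded in $S^3$. The surface $S(V)$ is obtained by pushing it into $D^4$. In particular, such a word is trivial if its bands join the discs in the pattern of a forest.

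**3.1. Lemma.** *Let $V=V_1UV_2$, where $|V|\in H$, $F(V)$ is connected and $U$ is trivial. Let $V'=V_1U'V_2$, where $|U'|=|U|$.*

*If $U'$ is trivial, then $F(V')\cong F(V)$. If $S(U')$ is the connected sum of a trivial disc system and a standard projective plane $\Pi$, then $F(V')\cong F(V)\,\#\,\Pi$.*

*Proof.* In building $F(V)$, attach the bands of $U$ first. This gives $S(\eta(V_1)\,U\,\eta(V_2))\cong S(U)$. The other bands are attached to the boundary of this surface. Both the boundary and these bands are the same for $V'$. Now apply (A). ∎

**3.2. Lemma.** *The word $U_i=\tau_{i+1}\,[t_i]\,\tau_{i+1}s_i^{-1}\,[t_i]\,\tau_i$ has value $t_i$. The surface $S(U_i)$ is the connected sum of a trivial disc system and a standard projective plane $\Pi$, whose type does not depend on $i$ or $k$.*

*Proof.* Write $\alpha=\tau_i$, $\beta=\tau_{i+1}$, $t=t_i$. Since $s_i^{-1}t=t^{-1}\alpha^{-1}\beta^{-1}$, the value is $\beta t\beta t^{-1}\beta^{-1}=t$.

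The surface $S(U_i)$ is pushed in from $S^3$. There it consists of $k-2$ discs and one further component, made of two discs and two bands. Its boundary $\hat t$ is an unlink with $k-1$ components. So the further component is a Möbius band with unknotted boundary. Such a band has an unknotted core and a single half twist. Pushed into $D^4$, it is the sum of a disc and a standard projective plane. The picture is the same for all $i$ and $k$. ∎

We shall see in §6 that $\Pi=\mathbb{RP}^2$.

**3.3. Lemma.** *If $F$ has one maximum, then for some $k\ge3$ there is a positive word $V_1$ such that $|V_1[C]|=1$ and $F(V_1[C])\cong F$.*

*Proof.* The surface $F$ is the union of a trivial disc and a ribbon surface $S$ bounded by an unknot. Present $S$ by an unlink $L$ with bands.

Shrink each band into a small ball. By an isotopy of the ball, make it a positive half-twisted band between two vertical strands. Then pull the maxima of $L$ up and its minima down, away from the balls, adding zigzags if necessary. This puts $L$ in plat position, $L=\hat g$. After sliding the bands to one end of the braid, the banded link reads $[b_1]\cdots[b_r]\,g$, with positive half twists $b_j$.

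By (B), $g=hch'$ with $h,h'\in H$. The word $h[c]h'$ is trivial, and its surface is bounded by $L$. So $S\cong S(V_0)$ for the positive word $V_0=[b_1]\cdots[b_r]\,h[c]h'$.

The plat closures of $|V_0|$ and $C^{-1}$ are unknots. By (B), $|V_0|=h_1C^{-1}h_2$ with $h_1,h_2\in H$. Put $V_1=h_1^{-1}V_0h_2^{-1}$. In $F(V_1[C])$, consider the part formed by the last $k-1$ bands and the capping discs. Turned upside down, it is $S([t_{k-1}^{-1}]\cdots[t_1^{-1}])$, which is a trivial disc. By (A), $F(V_1[C])\cong F$. ∎

## §4. Moves

From now until the end of §6 we fix a surface $F$ with one maximum. Say that a pair $(u,v)\in H\times H$ is *realized* if there is a positive word $V=V_1[C]V_2$ with
$$|V|=1,\qquad \eta(V_1)=u,\qquad \eta(V_2)=v,\qquad F(V)\cong F\,\#\,n\Pi\ \text{ for some } n\ge0 .$$
By Lemma 3.3 some pair $(u,1)$ is realized. Our aim is to change the content $uv$ into an element which can be read off from the real part of a curve.

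Let $\theta\in G$ be the rotation of the plane through $2\pi/k$. The full twist $\Omega=\theta^k$ is central.

Let $r_i\in G$ exchange $w_i$ and $w_{i+1}$ by a counterclockwise half turn around one another, during which each wicket changes its direction only by the angle $\pm2\pi/k$ between them. When the path $w_i\cup c_i\cup w_{i+1}$ is straightened, $s_i$ exchanges the two wickets by parallel translation. Undoing the straightening, we see that under $s_i$ the wicket starting at $w_i$ makes an extra clockwise half turn about its midpoint, and the other makes an extra counterclockwise one. Thus $s_i=r_i\tau_i^{-1}\tau_{i+1}$. Put
$$e_i=\tau_{i+1}^2s_i^{-1}=\tau_i\tau_{i+1}r_i^{-1}. \tag{3}$$

An element of $G$ is determined by its image in $B_k$ and the angles through which the wickets turn. Comparing these gives
$$\theta=r_1\cdots r_{k-1}\tau_k^2,\qquad \theta r_i\theta^{-1}=r_{i+1}. \tag{4}$$
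The first formula holds with any cyclic shift of the indices.

We shall also add a wicket $w_0=w_{k+1}$ between $w_k$ and $w_1$. To do so, identify the old plane with a neighborhood of $w_1\cup c_1\cup\dots\cup c_{k-1}\cup w_k$ in the new picture. The symbols $\tau_1,\dots,\tau_k$, and $t_i,s_i,r_i$ for $1\le i<k$, keep their meaning.

**4.1. Lemma.** *If $(u,v)$ is realized, then so are the following pairs:*

* *(a) $(ue_i,\ \tau_iv)$, for every $i$;*
* *(b) $(u\tau_{i+1},\ e_iv)$, for every $i$;*
* *(c) $(ug,\ C^{-1}g^{-1}Cv)$, whenever $g$ and $C^{-1}gC$ lie in $H$;*
* *(d) $(u\tau_0^2r_0^{-1},\ v)$, for the system of $k+1$ wickets.*

*Proof.* All the replacements below are justified by Lemmas 3.1 and 3.2.

(a) By (2), we may replace $[C]$ by $[t_i][C']$, where $C'=t_{i+1}\cdots t_{i+k-2}$ commutes with $\tau_i$. Replace $[t_i]$ by $U_i$. The resulting word ends with the trivial word $[t_i]\tau_i[C']$, which we replace by $[C]\tau_i$. The letters preceding it have content $\tau_{i+1}^2s_i^{-1}=e_i$.

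(b) Replace $[C]$ by $[C''][t_i]$, where $C''=t_{i+2}\cdots t_{i+k-1}$ commutes with $\tau_{i+1}$. Replace $[t_i]$ by $U_i$. The resulting word begins with the trivial word $[C'']\tau_{i+1}[t_i]$, which we replace by $\tau_{i+1}[C]$. The letters following it have content $\tau_{i+1}s_i^{-1}\tau_i=e_i$.

(c) Replace $[C]$ by the trivial word $g\,[C]\,(C^{-1}g^{-1}C)$.

(d) Reading the old word with $k+1$ wickets adds a split unknotted sphere to its surface. Insert $[t_0^{-1}][t_0]$ in front of the old $[C]$. These two bands form a tube along $c_0$, whose core meets the ball bounded by the sphere only at its end. So we recover the old surface.

Replace $[t_0^{-1}]$ by the trivial word $s_0^{-1}[t_0]\tau_0\tau_1$. It has the same value, and its content is $\tau_0^2r_0^{-1}$. Finally, by (2), replace $[t_0][t_1]\cdots[t_{k-1}]$ by the new $[C]$. ∎

**4.2. Lemma.** *For any $\gamma_1,\gamma_2\in G$ there is a product $p$ of the elements $e_2,\dots,e_k$ such that $\gamma_2\,p\,\gamma_1\in\Omega^{-j}T^+$ for some $j\ge0$.*

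*Proof.* The set $\Omega^{-j}T^+$ is invariant under conjugation by $G$, so we may assume $\gamma_2=1$.

The elements $e_2,\dots,e_k$ project to the inverses of a set of standard generators of $B_k$. Any braid becomes a product of these inverses after multiplication by a sufficiently negative power of the full twist. So we can achieve $p\gamma_1\in\Omega^{-j}T$.

By (3) and (4), $(e_k\cdots e_2)^k\in\Omega^{-1}\tau_1\cdots\tau_kT^+$. Multiplying $p$ by a high power of this element makes all the exponents of the $\tau_i$ nonnegative. ∎

Let $\bar c$ be the arc of the outer circle from the outer foot of $w_1$ to that of $w_2$. Put $\rho=t_1t_{\bar c}^{-1}$.

**4.3. Lemma.**

1. *The braid $z$ commutes with $\tau_i$ for $i\ne2$. The braid $(z\tau_2)^2$ lies in $G$ and commutes with $z$ and $\tau_2$.*
2. *Both $z$ and $C^{-1}zC$ lie in $G\rho G$. In particular, $\rho$ and $C^{-1}zC$ lie in $H$.*

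*Proof.* Write $\alpha=\tau_1$, $\beta=\tau_2$, $t=t_1$.

(1) The braid $z=\alpha^2t\alpha^2t$ is the full twist of a neighborhood of $w_1\cup c_1$. This gives the first claim. The full twist of a neighborhood of $w_1\cup c_1\cup w_2$ lies in $G$, commutes with $\alpha,t,\beta$, and equals
$$z\cdot\beta t\alpha^2t\beta=\alpha^{-2}(z\beta)^2 .$$
This gives the second claim.

(2) We have $\bar c=\alpha^{-1}\beta(c_1)$. Hence
$$\alpha\rho\alpha^{-1}=\alpha t\alpha^{-1}\cdot\beta t^{-1}\beta^{-1}=t^{-1}\alpha\beta^{-1}t=s_1^{-1}t\alpha^2t=s_1^{-1}\alpha^{-2}z ,$$
so $z\in G\rho G$.

By (2), $C=t_1C'=C't_k$, where $C'=t_2\cdots t_{k-1}$ commutes with $\tau_1$. As $t_1$ commutes with $z$, we get $C^{-1}zC=C'^{-1}zC'=(\tau_1t_k)^3$. Some element of $G$ carries the path $w_1\cup c_1\cup w_2$ to the path $w_1\cup c_k\cup w_k$. It conjugates $z$ to $(\tau_1t_k)^3$. ∎

## §5. Reduction to the half twist

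Let $\mathcal M$ be the monoid generated by $\rho^{-1}$ and the $\tau_i$. In §6 each letter $\tau_i$ will give an oval. There is no way to use a letter $\tau_i^{-1}$, so signs must be followed throughout.

Call $u\in H$ *admissible* if $(u,v)$ is realized for some $v\in G\mathcal M$. An admissible element exists by Lemma 3.3. Moves (a) and (b) preserve admissibility.

Let $Z$ be the group of those elements of $G$ which commute with both $z$ and $\tau_2$. It contains $\Omega$, $(z\tau_2)^2$ and all $\tau_i$ with $i\neq2$.

**5.1. Lemma.** *If $u$ is admissible and $g$ lies in the group generated by $z$ and $\tau_2$, then $ug\zeta$ is admissible for some $\zeta\in Z$.*

*Proof.* For $g=\tau_2$, use move (b) with $i=1$.

Let $g=z$, and let $(u,\gamma_1\mu)$ be realized, with $\gamma_1\in G$ and $\mu\in\mathcal M$. By Lemma 4.3,
$$C^{-1}z^{-1}C=\gamma_3\rho^{-1}\gamma_2,\qquad \gamma_2,\gamma_3\in G .$$
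Choose $p$ as in Lemma 4.2. Moves (b) with $i\ne1$ multiply $u$ only by twists other than $\tau_2$. They therefore realize a pair $(u\zeta,\ p\gamma_1\mu)$ with $\zeta\in Z$. Move (c) then realizes
$$(uz\zeta,\ \gamma_3\rho^{-1}\cdot\gamma_2p\gamma_1\cdot\mu).$$
The second entry lies in $\gamma_3\Omega^{-j}\mathcal M\subset G\mathcal M$, as required.

Finally, $z^{-1}\in\tau_2z\tau_2Z$ and $\tau_2^{-1}\in z\tau_2zZ$. Since $Z$ commutes with $z$ and $\tau_2$, the general case follows from these two. ∎

**5.2. Lemma.** *For all sufficiently large $q$, and for any number of wickets not less than $k$, some pair in $\theta^{-q}T^+\times\mathcal M$ is realized.*

*Proof.* We first find an admissible element in $G$. By (C), an admissible $u$ is a product of elements of $G$ and letters $z^{\pm1}$. Write $u=u'z^{\pm1}\gamma$ with $\gamma\in G$. By moves (a) and Lemma 4.2, we may assume that $\gamma\in\Omega^{-j}T^+$. Then $\gamma\in\tau_2^dZ$ for some $d$. Lemma 5.1, applied to $g=\tau_2^{-d}z^{\mp1}$, gives an admissible element of $u'Z$. It has one letter $z^{\pm1}$ fewer. Repeating this, we reach a realized pair in $G\times G\mathcal M$.

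By moves (b) and Lemma 4.2, make the second entry lie in $\Omega^{-j}\mathcal M$. By move (c) with $g=\Omega^{-j}$, make it lie in $\mathcal M$. The first entry stays in $G$. From now on we use only moves (a) and (d), which keep the second entry in $\mathcal M$.

By Lemma 4.2, we can make the first entry lie in $\theta^{-q}T^+$ for some $q\geq1$. Since $e_{k-1}\cdots e_1\in\theta^{-1}T^+$, we can increase $q$ at will.

It remains to add a wicket without changing $q$. Denote the old rotation by $\theta'$ and the new one by $\theta$. By (4), $\theta=r_0\theta'$, and so
$$\theta'^{-q}=(\theta^{-1}r_0)^q=\theta^{-q}\,r_{q-1}\cdots r_1r_0 .$$
Apply move (d), and then moves (a) with $i=1,\dots,q-1$. By (3), these multiply the first entry by an element of $r_0^{-1}r_1^{-1}\cdots r_{q-1}^{-1}T^+$. The result lies in $\theta^{-q}T^+$. ∎

We now move the wickets into a new position. Call a system of wickets *symmetric* if the following hold:

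* the wickets are the vertical segments $[a_j-\sqrt{-1},\,a_j+\sqrt{-1}]$, and the set $\{a_j\}\subset\mathbb R$ is invariant under $a\mapsto-a$;
* $w_1$ and $w_2$ are adjacent, and $c_1$ and $\bar c$ are the two horizontal segments joining their feet.

In this position $\rho$ turns the upper feet of $w_1,w_2$ in one direction and the lower feet in the other. So it is a motion through configurations invariant under complex conjugation. Let $\Delta$ denote the rotation of the plane through $\pi$.

**5.3. Proposition.** *For every sufficiently large $K$ there are a symmetric system of $K$ wickets and a positive word $V$ with*
$$|V|=1,\qquad \eta(V)\in\Delta^{-1}\mathcal M,\qquad F(V)\cong F\,\#\,n\Pi\ \text{ for some } n\geq0 .$$

*Proof.* If $K=2q$, then $\theta^q=\Delta$. Lemma 5.2 gives a word with the required value, content and surface.

Let $K=2q+1$. Number the wickets $0,\dots,2q$, and let $\theta'$ be the rotation of $w_1,\dots,w_{2q}$, as above. Start with a pair given by Lemma 5.2. We have
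$$(r_0\theta)^{-q}=\theta^{-q}r_{q-1}^{-1}\cdots r_0^{-1},$$
so moves (a) bring the first entry into $(r_0\theta)^{-q}T^+$.

Now $r_0\theta=r_0^2\theta'$. Under $\theta'$ the wicket $w_{2q}$ passes to the place of $w_1$ on the inner side of $w_0$. The factor $r_0^2$ makes it pass on the outer side instead. Push $w_0$ to the origin and space the other wickets equally. Then $r_0\theta$ rotates the others through $\pi/q$ and leaves $w_0$ at rest. Hence $\Delta=(r_0\theta)^q\tau_0$, and the first entry lies in $\Delta^{-1}T^+$.

In both cases the wickets now form a centrally symmetric figure. Draw a line which comes from infinity to $w_1$, follows the circle of midpoints through $w_1,\dots,w_q$, turns in to the origin, and continues centrally symmetrically. It meets each wicket once. The arcs $c_1$ and $\bar c$ run parallel to it, on opposite sides. Straighten it to the real axis by an isotopy commuting with the central symmetry. This preserves $\Delta$ and puts the wickets in symmetric position. ∎

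## §6. Construction of the curves

**6.1. Proposition.** *Let $V$ be a positive word on a symmetric system of $K$ wickets, with $|V|=1$ and $\eta(V)=\Delta^{-1}\mu$ for some $\mu\in\mathcal M$. Then $F(V)\cong\mathfrak A$ for a nonsingular real pseudoholomorphic curve of degree $2K$ whose real part consists of empty ovals.*

*Proof.* Slide the bands to the beginning of the word, which conjugates them. We get $F(V)\cong F([b_1]\cdots[b_r])$, where the $b_j$ are positive half twists and
$$b_1\cdots b_r=\mu^{-1}\Delta. \tag{5}$$

*A nodal curve.* We construct a surface $A_0$, in affine coordinates $(x,y)$, as the graph of a $2K$-valued function of $x$. Let $P$ be the set of feet, so that $P=-P=\overline P$. For $|x|\ge1$, take the set of values to be $xP$. Thus, near infinity, $A_0$ is a union of $2K$ complex lines. The braid over the upper half of the unit circle is $\Delta$.

For $x\in[-1,1]$, choose smooth functions $y_1(x),\dots,y_{2K}(x)$ whose set is invariant under conjugation and equals $xP$ near $x=\pm1$. Let them perform the word $\mu^{-1}$ letter by letter, as follows.

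* A letter $\rho$ is performed by the symmetric motion described in §5.
* For a letter $\tau_j^{-1}$, the two feet of $w_j$ move along the wicket and pass through each other. Near the moment $x_0$ of collision they are $a_j\pm\sqrt{-1}\,(x-x_0)$.

No other collisions occur, and no other value is real.

Extend these functions to a thin strip $|\operatorname{Im}x|\le\varepsilon$ by
$$y_j(x+\sqrt{-1}\,s)=y_j(x)+\sqrt{-1}\,s\,y_j'(x).$$
The extension is equivariant, and it is holomorphic wherever $y_j$ is affine. Its graph has a solitary real node $(x-x_0)^2+(y-a_j)^2=0$ at each collision, and no other singular or real points. When $x$ passes above $x_0$ from left to right, the argument of $x-x_0$ decreases by $\pi$. So the braid over the upper edge of the strip is $\mu^{-1}$.

What remains of the upper half-plane is a disc $D_0$, and the braid over its boundary is $\mu^{-1}\Delta$. By (5), we can fill in over $D_0$ a braided surface with $r$ positive branch points and monodromies $b_1,\dots,b_r$. We take it to be a complex curve near the branch points [R]. Define $A_0$ over the lower half-plane by conjugation.

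*Smoothing.* Replace each node by $(x-x_0)^2+(y-a_j)^2=\delta$, with $\delta>0$ small, using an equivariant cut-off. We obtain a nonsingular invariant surface $A$ of degree $2K$. Its real part consists of one small oval for each node.

Outside the region where it is complex, $A$ is a compact union of graphs of smooth functions of $x$. After a rescaling $y\mapsto\lambda y$, with $\lambda>0$ small, these graphs are $C^1$-close to the line $y=0$. So $A$ becomes symplectic. Choose a $\mathrm{conj}$-invariant metric in which $TA$ is orthogonal to its symplectic complement. The associated compatible almost complex structure preserves $TA$ and is reversed by $\mathrm{conj}$. Thus $A$ is a real pseudoholomorphic curve.

*The Arnold surface.* Contracting a disc of $W^+$ to a solitary node does not change the Arnold surface [F, Theorem 4.1(1),(2)]. This statement is local, and our curve is algebraic near the nodes. Hence $\mathfrak A\cong A_0/\mathrm{conj}$.

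Near a node placed at the origin, the quotient has coordinates
$$\operatorname{Re}x,\qquad \operatorname{Re}y,\qquad (\operatorname{Im}x+\sqrt{-1}\operatorname{Im}y)^2 .$$
In them $A_0/\mathrm{conj}$ is a smooth graph over the first two coordinates. In particular, it is transverse to the levels of $\operatorname{Re}x$.

Blow up the real point common to the lines $x=\mathrm{const}$. This changes neither the quotient $S^4$ nor the surface in it. Now $S^4$ projects to the closed upper hemisphere $D$ of the $x$-sphere. Foliate the collar $D\setminus\operatorname{Int}D_0$ by arcs running from $\partial D_0$ to $\partial D$, vertical over $[-1,1]$.

The preimage of each arc is a 3-ball, namely $S^2\times[0,1]$ with one end folded by a reflection. It meets $A_0/\mathrm{conj}$ transversally in a tangle, and these tangles vary by isotopy. For an arc ending near $x=1$, the tangle is that of the wickets.

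Fix two neighboring collar arcs near $x=1$. Join them by an arc in $D_0$, and let this arc sweep across $D_0$. The preimages of the resulting paths are 3-spheres, which meet $A_0/\mathrm{conj}$ in plat closures. During the sweep the plat changes from $\hat1$ to the closure of $b_1\cdots b_r$, by the bands $[b_1],\dots,[b_r]$.

The rest of $D$ consists of two regions foliated by collar arcs. Over each of them the surface is the trace of an isotopy of a trivial tangle, and hence a trivial disc system. Therefore $A_0/\mathrm{conj}\cong F([b_1]\cdots[b_r])$. ∎

*Proof of Theorem 2.1.* By Propositions 5.3 and 6.1, for every large $K$ there is a curve of degree $2K$ with empty ovals and with $\mathfrak A\cong F\,\#\,n\Pi$. Then $Y\cong\Sigma(F)\,\#\,n\Sigma(\Pi)$ is simply connected. By (1), $b_2^+(Y)$ tends to infinity with $K$. This forces $\Sigma(\Pi)\cong\mathbb{CP}^2$, that is, $\Pi=\mathbb{RP}^2$. The values of $n$ and $l$ now follow from (1). ∎

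## §7. Exotic Arnold surfaces

Let $E(1)$ be the rational elliptic surface. For odd $m\ge3$, let $E(1)_{2,m}$ be the Dolgachev surface with multiple fibers of multiplicities $2$ and $m$.

**7.1. Proposition.** *There is a closed surface $F_m\subset S^4$ with one maximum such that $\Sigma(F_m)\cong E(1)_{2,m}$.*

*Proof.* *A tangle.* Let $M$ be the exterior of the $(2,m)$ torus knot. A two-bridge presentation of the knot shows that $M$ is a genus 2 handlebody with a 2-handle attached along a nonseparating curve $\epsilon$. The bridge discs $D_1,D_2$ form a complete system of meridian discs of the handlebody. The meridians $m_1,m_2$ of the two bridges lie on its boundary, miss $\epsilon$, and satisfy $|m_i\cap\partial D_j|=\delta_{ij}$.

A hyperelliptic involution of the genus 2 surface can be chosen to preserve all five curves. In the quotient sphere, the curves $\partial D_1,\partial D_2,m_1,m_2,\epsilon$ give arcs $w_1,w_3,c_1,c_2,e$ joining branch points. Choose one more arc $w_2$ so that $w_1\cup c_1\cup w_2\cup c_2\cup w_3$ is an embedded path. The arc $e$ misses $c_1$ and $c_2$.

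Identify this sphere with the sphere of radius 3 in $\mathbb R^3$. Define a tangle $\Theta$ in the ball $\{|v|\ge1\}\cup\infty$ as follows.

* Outside the sphere, it consists of $w_1,w_2,w_3$ pushed outwards, each with one maximum of $|v|$.
* Inside, it consists of $e$ pushed inwards, with one minimum, and of four monotone strands running to the unit sphere.

The double covering of the ball branched along $\Theta$ has the Heegaard diagram described above. So it is $M$.

*The surface.* Let $\pi\colon\mathbb C^2\to\mathbb R^3$ be the norm preserving Hopf map, extended to a map $S^4\to S^3$. Let $Q\subset D^4$ be the positive braided surface given by the factorization $(\sigma_1\sigma_3\sigma_2)^4$ of the full twist on four strands. It consists of four discs and twelve bands. We may take its boundary to be the four Hopf fibers over the ends of $\Theta$.

The cocores of the first two bands lie in nearby pages of the closed braid, and they project to two disjoint arcs on the unit sphere. Insert a braid into the four monotone strands so that these arcs correspond to $c_1$ and $c_2$. This does not change $M$. We may also assume that the radial ray $R$ through the image of the braid axis misses $\Theta$ and all the arcs. Put
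$$F_m=Q\cup\pi^{-1}(\Theta).$$

*The double covering.* The union of $D^4$ with a neighborhood of the disc $\pi^{-1}(R\cup\infty)\setminus\operatorname{Int}D^4$ is $D^2\times S^2$. In it, $Q$ is a four-sheeted braided surface. The double covering branched along $Q$ is a genus one Lefschetz fibration over the disc with twelve singular fibers and trivial boundary monodromy. It is the complement in $E(1)$ of a neighborhood of a regular fiber.

The rest of $S^4$ is $S^1\times B^3$, and it meets $F_m$ in $S^1\times\Theta$. Its double covering is $S^1\times M$. This is a torus fibration over the disc with two multiple fibers, of multiplicities $2$ and $m$.

Every orientation preserving diffeomorphism of the boundary of the fiber complement in $E(1)$ extends over that complement [GS, §8.3]. So we may assume that the gluing preserves the fibers. Then $\Sigma(F_m)$ is obtained from $E(1)$ by logarithmic transformations of multiplicities $2$ and $m$. Hence it is $E(1)_{2,m}$ [GS, §8.3].

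*The maxima.* Build $F_m$ in the order of decreasing $|v|$. The only local minima of $-|v|$ on it are the three circles lying over the maxima of $\Theta$. Perturb the function so that each of these circles gives one minimum and one saddle. Place the three minima in the page containing the first two bands of $Q$.

The saddles corresponding to these two bands are attached along their cocores. Since $c_1$ and $c_2$ miss $e$, the cocores can be carried radially out to the level $|v|=3$ without meeting another critical point. These saddles can therefore be attached immediately after the three minima.

In a product neighborhood of the page, the minima give the discs $w_j\times I$, and the two saddles give bands along $c_1$ and $c_2$. Together these form one disc embedded in a level sphere. So the two saddles cancel two of the minima. After this cancellation $|v|$ has a single local maximum on $F_m$. ∎

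*Proof of Theorem 2.2.* The mirror image of $F_m$ also has one maximum. Its double covering is $E(1)_{2,m}$ with the reversed orientation, which has $b_2^+=9$ and $b_2^-=1$.

Take $N$ different values of $m$ and apply Theorem 2.1 to these mirror images. For every large $K$ we obtain $N$ curves of degree $2K$, each with $\frac32K(K-1)$ empty ovals. Reversing the orientations of the quotients $Y$, we have
$$\overline Y\cong E(1)_{2,m}\,\#\,n\,\overline{\mathbb{CP}}^2,\qquad n=\binom{K-1}{2}-9 .$$

Thus $\overline Y$ is diffeomorphic to a blown-up Dolgachev surface. Diffeomorphic complex surfaces have the same plurigenera [FM, Corollary 1.4]. The $j$-th plurigenus of this surface grows like $(\frac12-\frac1m)j$. So different values of $m$ give non-diffeomorphic manifolds, which proves (3).

If $Y$ were completely decomposable, then $\overline Y$ would be diffeomorphic to the rational surface $\mathbb{CP}^2\,\#\,(9+n)\overline{\mathbb{CP}}^2$, whose plurigenera vanish. This proves (2). The double covering of a standard surface is completely decomposable, so $\mathfrak A$ is not smoothly standard.

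Finally, $\mathfrak A$ is nonorientable and has one maximum, so the group of its complement is $\mathbb Z/2$. Its nonorientable genus is $h=10+n$. Its normal number has absolute value $2(8+n)$, which is less than $2h$. By [COP, Theorem A], a nonorientable surface with group $\mathbb Z/2$ whose normal number is not $\pm2h$ is topologically unknotted. This proves (1). ∎

**Remarks.**

1. The curves in Theorem 2.2 have the same degree and isotopic real parts. Yet no diffeomorphism of $\mathbb{CP}^2$ commuting with $\mathrm{conj}$ carries one of them to another. The number of equivariant smooth types with this real scheme therefore tends to infinity with the degree.
2. We do not know whether any of these curves is equivariantly isotopic to an algebraic one. If one is, Rokhlin's conjecture is false in its original form.
3. The hypothesis on $F$ is used to obtain the subword $[C]$ in Lemma 3.3. We do not know whether Theorem 2.1 holds for every connected surface whose double branched covering is simply connected.
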